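\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Step}{\mathrm{Step}}

\title{Runs as Variants:\\ A Short Proof of Relative Completeness\\ for Heterogeneous Dynamic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heterogeneous Dynamic Logic (HDL), due to Teuber, Ulbrich, Platzer and Beckert, combines two program logics into a logic for programs that mix both languages. Its main theorem says that this combination preserves relative completeness. We give a short proof of the theorem, for the same calculus and under the same assumptions. One induction on programs shows that the calculus can eliminate every modality. For loops, we use the fact that a single run, written as a table, is a loop variant. Hence a loop can reach its goal exactly if some table is a variant that covers the current state. One direction of this equivalence is witnessed by the run, and the other is the convergence axiom. The proof needs no separate expressiveness theorem, no decoding of runs, no normal forms, and no completeness results for intermediate theories.
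\end{abstract}

\section{Introduction}

Since the work of Cook~\cite{Cook} and Harel~\cite{Harel}, a calculus for program verification has been judged by \emph{relative completeness}: given all valid first-order statements about the data, it should prove all valid statements about programs. Teuber, Ulbrich, Platzer and Beckert~\cite{HDL} establish this for systems written in two languages. From two \emph{dynamic theories} they build a \emph{fully heterogeneous} theory, whose programs interleave both languages under choice and iteration. They show that, under expressivity assumptions, it inherits relative completeness from its components~\cite[Sec.~8.2]{HDL}.

\paragraph{The Existing Proof.}
The argument in~\cite[Apps.~A--C]{HDL} takes more than a dozen lemmas. It passes through three theories: the union of the components, its extension by nondeterministic assignment (havoc), and the regular closure of that extension. For each of them it describes all programs by first-order formulas, proves completeness for box assertions and for diamond assertions, and extends completeness to all formulas by a normal form argument. Regular programs are traversed in three inductions, one each for expressiveness, boxes and diamonds.

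\paragraph{Contribution.}
We work in the final theory only and show that every formula is \emph{provably} equivalent to a first-order formula. For havoc, tests, choice and composition, the axioms of HDL already are the required equivalences. Two cases remain.
\begin{itemize}
\item \emph{Homogeneous programs} (Section~\ref{sec:hom}). A chain of four equivalences moves a mixed postcondition out of the modality. It serves for boxes and diamonds at once.
\item \emph{Loops} (Section~\ref{sec:loops}). The classical variant says that the goal is reachable in $k$ iterations. Before it can be used, one must show that it is definable, which involves encoding and decoding runs. Our variant merely says that the state is row $k$ of a table. The convergence axiom then does the work of decoding, so expressiveness and provability are obtained in the same step.
\end{itemize}
No lemma of~\cite{HDL} is assumed.

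\paragraph{Overview.}
Section~\ref{sec:motivation} illustrates the loop argument and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:theories} recalls the definitions, and Section~\ref{sec:elementary} recalls the proof rules and their elementary properties, which are verified in Appendix~\ref{app}. The completeness proof is Section~\ref{sec:complete}.

\section{Motivation: A Run as a Variant}\label{sec:motivation}

Let $i$ be an integer variable of one theory and $r$ a real variable of another. Consider
\[
\alpha\equiv(i:=i-1;\ r:=2r),\qquad F\equiv(i=0\land r=8).
\]
To prove $\dia{\alpha^*}F$, the convergence axiom asks for a \emph{variant}. This is a formula with a counter $k$ that implies $F$ when $k=0$, and that one iteration can re-establish for $k-1$ when $k>0$. For the initial state $(i,r)=(2,2)$, the following table will do:
\[
(k=2\land i=2\land r=2)\ \lor\ (k=1\land i=1\land r=4)\ \lor\ (k=0\land F).
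\]
This variant is useless for most other initial states. With sequence coding, however, a table is a tuple of values, so one formula can say that \emph{some} table is a variant covering the current state. That formula mentions $\alpha$ but not $\alpha^*$, and the calculus proves it equivalent to $\dia{\alpha^*}F$.

\section{Related Work}\label{sec:related}

\paragraph{Heterogeneous Dynamic Logic.}
The definitions, the calculus and Theorem~\ref{thm:main} are due to Teuber \emph{et al.}~\cite{HDL}, whose proof is the only earlier one we know. We keep three of their devices. Quantified equations take the place of substitution, a component calculus is asked only about the first-order description of its own program, and linked counters synchronize the two sequence codings.

\paragraph{Arithmetical Completeness.}
The proof in~\cite{HDL} follows the scheme of Harel~\cite{Harel}; see also~\cite[Ch.~14]{HKT} and~\cite{Platzer12}. From this tradition we take the G\"odel coding of runs and the use of the weakest precondition as a loop invariant. We depart from it in the choice of variant, and in deriving expressiveness from the convergence axiom. We are not aware of an earlier proof that does so. Platzer's schematic completeness proofs~\cite{Platzer15,Platzer17} already handle boxes and diamonds in a single well-founded induction. They concern different calculi and take the expressiveness of the oracle logic as a hypothesis, whereas here it has to be proved.

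\paragraph{Completeness by Translation.}
Deducing completeness from a provable translation into a fragment is a known method. It is standard in dynamic epistemic logic~\cite{Plaza}, and Abou El Wafa and Platzer~\cite[Sec.~6.6]{AP} use it for game logic and the $\mu$-calculus under the name of \emph{provably expressive} fragments. Lemma~\ref{lem:red} is an instance of it. Our translation of loops quantifies existentially over variants. It is dual to the familiar second-order definition of iteration, which quantifies universally over invariants (see, e.g.,~\cite{Leivant}).

\section{Heterogeneous Dynamic Theories}\label{sec:theories}

\subsection{Syntax and Semantics}

\begin{definition}[Dynamic Theory]
A \emph{dynamic theory} has variables, atoms, programs, and a nonempty set of states. A state $\sigma$ gives each variable $v$ a value $\sigma(v)$. An atom $a$ denotes a set of states, and a program $p$ denotes a relation $\xrightarrow{p}$ on states. They come with finite sets of variables $\FV(a)$ and $\FV(p)$, subject to the following conditions.
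\begin{itemize}
\item \emph{Interpolation.} For states $\sigma,\tau$ and a set $X$ of variables, some state agrees with $\sigma$ on $X$ and with $\tau$ elsewhere.
\item \emph{Atom coverage.} States that agree on $\FV(a)$ give $a$ the same truth value.
\item \emph{Program coverage.} If $\sigma\xrightarrow{p}\tau$ and $\sigma'$ agrees with $\sigma$ on a set $X\supseteq\FV(p)$, then $\sigma'\xrightarrow{p}\tau'$ for some $\tau'$ that agrees with $\tau$ on $X$.
\item \emph{Extensionality.} Whether $\sigma\xrightarrow{p}\tau$ depends only on the values of the variables in $\sigma$ and $\tau$.
\end{itemize}
\end{definition}

States with the same values are thus indistinguishable, and we identify them. Let $\Val(v)$ be the set of values that $v$ takes in some state. By interpolation, the update $\sigma[v\mapsto d]$ is a state for each $d\in\Val(v)$; all updates below are of this kind. Variables $v,w$ are \emph{twins} if $\Val(v)=\Val(w)$. We write $\bar x$ for a finite list of distinct variables.

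Formulas are built from atoms by $\neg$, $\land$, $\forall v$ and $[p]$. The quantifier ranges over updates of $v$, and the box ranges over $p$-successors. We put $\dia{p}\phi\equiv\neg[p]\neg\phi$ and use the other usual abbreviations. A formula is \emph{first-order} if it has no modality, and \emph{valid} ($\models\phi$) if it holds in all states. The letter $F$ always denotes a first-order formula.

\begin{definition}[Fully Heterogeneous Theory]
Let $\Delta_0,\Delta_1$ be dynamic theories with disjoint signatures. The states of the \emph{fully heterogeneous theory} $\Delta$ are pairs consisting of a state of $\Delta_0$ and a state of $\Delta_1$. It has the variables and atoms of both theories, together with a given set of \emph{heterogeneous atoms}, which are evaluated on pairs and satisfy atom coverage. Its programs are
\[
\alpha,\beta\ ::=\ p\ \mid\ v:=*\ \mid\ ?F\ \mid\ \alpha\cup\beta\ \mid\ \alpha;\beta\ \mid\ \alpha^*.
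\]
Here $p$ is a \emph{homogeneous program}, i.e.\ a program of some $\Delta_i$, which acts on its own component and leaves the other unchanged. The havoc $v:=*$ updates $v$ arbitrarily, and $?F$ is the identity on the states satisfying $F$. The remaining constructs denote union, composition and reflexive transitive closure.
\end{definition}

A formula of $\Delta_i$ holds at a pair iff it holds at component $i$. So valid formulas of $\Delta_i$ are valid in $\Delta$.

\subsection{Assumptions for Relative Completeness}

A calculus is \emph{relatively complete} if it derives every valid formula from the valid first-order formulas, which we call \emph{oracle formulas}. We assume (A1)--(A4) for each of $\Delta_0,\Delta_1$, and (A5) for the pair.

\begin{description}
\item[(A1) Relative Completeness.] The theory has a relatively complete calculus.

\item[(A2) Finite Support.] Each program $p$ changes only variables in a finite set $\BV(p)$.

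\item[(A3) FOL Expressivity.] Each variable has infinitely many twins. For twins $v,w$, a first-order formula $v\doteq w$ expresses that their values are equal. For each program $p$, each $\bar x\supseteq\FV(p)\cup\BV(p)$, and each list $\bar y$ of corresponding twins disjoint from $\bar x$, there is a first-order \emph{rendition} $R_p(\bar x,\bar y)$ with
\[
\models\ R_p(\bar x,\bar y)\leftrightarrow\dia{p}\,\bar x\doteq\bar y .
\]

\item[(A4) G\"odel Expressivity.] The theory has a map $d\mapsto|d|$ from values to $\mathbb N$ and infinitely many variables called \emph{counters}. For each counter $k$, the map sends $\Val(k)$ onto $\mathbb N$. For distinct counters $k,m$, first-order formulas $\pos(k)$, $\mathrm{eq}(k,m)$ and $\mathrm{succ}(m,k)$ hold at $\sigma$ iff, respectively,
\[
|\sigma(k)|>0,\qquad |\sigma(k)|=|\sigma(m)|,\qquad |\sigma(m)|+1=|\sigma(k)|.
\]
For each variable $v$ there are a variable $w$ and first-order formulas $G_v(z,n,k,v)$, for twins $z$ of $w$ and counters $n,k$, with the following property. Every sequence $d_1,\dots,d_N$ in $\Val(v)$, $N\ge0$, has a \emph{code} $c\in\Val(w)$ such that, whenever $\sigma(z)=c$ and $|\sigma(n)|=N$,
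\[
\sigma\models G_v(z,n,k,v)\quad\text{iff}\quad 1\le j\le N\text{ and }\sigma(v)=d_j,\qquad\text{where }j=|\sigma(k)|.
\]
We call the twins of $w$ \emph{code variables} for $v$.

\item[(A5) Communication.] For counters $k$ of $\Delta_0$ and $l$ of $\Delta_1$, a first-order formula $\mathrm{link}(k,l)$ of $\Delta$ holds at $\sigma$ iff $|\sigma(k)|=|\sigma(l)|$. Each side uses the map of its own theory.
\end{description}

These are the hypotheses of~\cite[Sec.~8 and App.~B]{HDL}, except that we omit an order predicate on counters and an equality predicate across the two theories, which we do not need. Two conventions of the proof in~\cite{HDL} are made explicit: fresh counters are always available, and $\doteq$ applies to twins of every sort, as the rendition property requires.

\section{Elementary Results and Proof Rules}\label{sec:elementary}

For a formula or program $e$ of $\Delta$, the finite set $\var(e)$ collects $\FV(a)$ for all atoms $a$ in $e$, $\FV(p)\cup\BV(p)$ for all homogeneous programs $p$ in $e$, and all variables quantified or havoced in $e$. A variable outside $\var(e)$ is \emph{fresh} for $e$.

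\begin{lemma}[Fresh Variables]\label{lem:fresh}
If $v$ is fresh for $\phi$, then updating $v$ does not affect the truth of $\phi$. If $v$ is fresh for $\alpha$ and $\sigma\xrightarrow{\alpha}\tau$, then $\tau(v)=\sigma(v)$ and $\sigma[v\mapsto d]\xrightarrow{\alpha}\tau[v\mapsto d]$ for all $d\in\Val(v)$.
\end{lemma}

\paragraph{Loop Convergence.}
For distinct counters $k,m$ of $\Delta_0$ with $m$ fresh for $\phi$, abbreviate
\begin{align*}
\phi^-&\equiv\forall m\,\bigl(\mathrm{succ}(m,k)\to\forall k\,(\mathrm{eq}(k,m)\to\phi)\bigr),\\
\Step(\phi)&\equiv\forall k\,\bigl(\pos(k)\land\phi\to\dia{\alpha}\phi^-\bigr).
\end{align*}
The formula $\phi^-$ says that $\phi$ holds for $k-1$. Precisely, if $|\sigma(k)|=j>0$, then
\begin{equation}\label{eq:minus}
\sigma\models\phi^-\quad\text{iff}\quad\sigma[k\mapsto d]\models\phi\ \text{ for all }d\in\Val(k)\text{ with }|d|=j-1.
\end{equation}

\paragraph{Proof Calculus.}
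We write $\vdash\phi$ if $\phi$ is derivable from the oracle formulas of $\Delta$ by first-order reasoning and the rules below. Of first-order reasoning we need only tautologies, modus ponens, $\forall v\,\phi\to\phi$, $\phi\to\forall v\,\phi$ for $v$ fresh for $\phi$, and the rule that infers $\forall v\,\phi\to\forall v\,\psi$ from $\phi\to\psi$.
\[
\begin{array}{ll}
(\mathrm G)&\text{from }\phi\text{ infer }[\alpha]\phi\\[2pt]
(\mathrm K)&[\alpha](\phi\to\psi)\to([\alpha]\phi\to[\alpha]\psi)\\[2pt]
(\mathrm V)&\phi\to[\alpha]\phi\qquad\text{if $\phi$ is $\forall\bar x\,\psi$ or $\neg\forall\bar x\,\psi$ with }\bar x\supseteq\var(\alpha)\\[2pt]
(\mathrm B)&\forall v\,[\alpha]\phi\leftrightarrow[\alpha]\forall v\,\phi\qquad\text{if $v$ is fresh for }\alpha\\[2pt]
({:=}*)&[v:=*]\phi\leftrightarrow\forall v\,\phi\\[2pt]
(?)&[?F]\phi\leftrightarrow(F\to\phi)\\[2pt]
(\cup)&[\alpha\cup\beta]\phi\leftrightarrow[\alpha]\phi\land[\beta]\phi\\[2pt]
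(;)&[\alpha;\beta]\phi\leftrightarrow[\alpha][\beta]\phi\\[2pt]
(\mathrm I)&[\alpha^*](\phi\to[\alpha]\phi)\to(\phi\to[\alpha^*]\phi)\\[2pt]
(\mathrm C)&[\alpha^*]\Step(\phi)\to\forall k\,\bigl(\phi\to\dia{\alpha^*}\exists k\,(\neg\pos(k)\land\phi)\bigr)\qquad\text{if $k,m$ are fresh for }\alpha\\[2pt]
(\mathrm R)&R_p(\bar x,\bar y)\leftrightarrow\dia{p}\,\bar x\doteq\bar y\qquad\text{for $p,\bar x,\bar y$ as in (A3)}
\end{array}
\]

Every such derivation can be carried out in the calculus of~\cite{HDL} with its oracle. All rules but (R) belong to that calculus. There, (V), (B) and (C) require that certain variables are not semantically free or bound, which follows from our side conditions by Lemma~\ref{lem:fresh}. An instance of (R) is a valid formula of a single $\Delta_i$. By (A1) it is derivable in $\Delta_i$ from oracle formulas, and these are also oracle formulas of $\Delta$. The reduction rules (HR0) and (HR1) of~\cite{HDL} import that derivation into $\Delta$.

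\begin{lemma}[Soundness]\label{lem:sound}
If $\vdash\phi$, then $\models\phi$.
\end{lemma}

\begin{lemma}[Monotonicity and Framing]\label{lem:derived}
If $\vdash\phi\to\psi$, then $\vdash[\alpha]\phi\to[\alpha]\psi$ and $\vdash\dia{\alpha}\phi\to\dia{\alpha}\psi$. Moreover, if $H\equiv\forall\bar x\,\psi$ with $\bar x\supseteq\var(\alpha)$, then $\vdash\dia{\alpha}(\phi\land H)\leftrightarrow(\dia{\alpha}\phi)\land H$.
\end{lemma}

By monotonicity, provably equivalent formulas may be exchanged under connectives, quantifiers and modalities. We do so without further comment.

\section{Relative Completeness}\label{sec:complete}

\begin{definition}[Reducibility]
A formula $\phi$ is \emph{reducible} if $\vdash\phi\leftrightarrow F$ for some first-order $F$. A program $\alpha$ is \emph{reducible} if $\dia{\alpha}F$ is reducible for every first-order $F$.
\end{definition}

\begin{lemma}[Reducible Formulas]\label{lem:red}
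The reducible formulas are closed under $\neg$, $\land$ and $\forall v$, and under $[\alpha]$ for reducible $\alpha$. Every valid reducible formula is provable.
\end{lemma}
\begin{proof}
For closure, replace the arguments by their first-order equivalents and use $\vdash[\alpha]F\leftrightarrow\neg\dia{\alpha}\neg F$. If $\phi$ is valid and $\vdash\phi\leftrightarrow F$, then $F$ is valid by soundness. So $F$ is an oracle formula, and $\vdash\phi$.
\end{proof}

It therefore suffices to show that all programs are reducible.

\subsection{Homogeneous Programs}\label{sec:hom}

\begin{lemma}[Reduction of Homogeneous Programs]\label{lem:hom}
Every program $p$ of $\Delta_i$ is reducible.
\end{lemma}
\begin{proof}
Let $F$ be a first-order formula of $\Delta$, and let $\bar x$ list $\var(p)$. Choose twins $\bar y$ of $\bar x$ in $\Delta_i$ that are fresh for $p$ and $F$. The formula $H\equiv\forall\bar x\,(\bar x\doteq\bar y\to F)$ says that $F$ holds once $\bar x$ is given the values of $\bar y$. Hence $F\leftrightarrow\exists\bar y\,(\bar x\doteq\bar y\land H)$ is an oracle formula, and
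\begin{align*}
\vdash\ \dia{p}F
&\leftrightarrow\dia{p}\exists\bar y\,(\bar x\doteq\bar y\land H)&&\text{by the oracle}\\
&\leftrightarrow\exists\bar y\,\dia{p}(\bar x\doteq\bar y\land H)&&\text{by the dual of (B)}\\
&\leftrightarrow\exists\bar y\,\bigl((\dia{p}\,\bar x\doteq\bar y)\land H\bigr)&&\text{by framing}\\
&\leftrightarrow\exists\bar y\,\bigl(R_p(\bar x,\bar y)\land H\bigr)&&\text{by (R).}
\end{align*}
The last formula is first-order.
\end{proof}

\subsection{Loops}\label{sec:loops}

We store a table in parameters $\bar z$, with one code per column. The formula $T$ of the next lemma says that $\bar x$ is row $k$ of that table.

\begin{lemma}[Tables]\label{lem:table}
Let $k\notin\bar x$ be a counter of $\Delta_0$. There are a first-order formula $T$ and variables $\bar z$, which avoid $\bar x$, $k$ and any prescribed finite set, with the following property. For all states $\sigma_1,\dots,\sigma_N$, $N\ge 0$, there are values $\bar c$ for $\bar z$ such that, whenever $\tau(\bar z)=\bar c$,
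\[
\tau\models T\quad\text{iff}\quad 1\le j\le N\text{ and }\tau(\bar x)=\sigma_j(\bar x),\qquad\text{where }j=|\tau(k)|.
\]
\end{lemma}
\begin{proof}
Choose distinct unused variables: a code variable $z_v$ for each $v\in\bar x$, a counter $n_0$ of $\Delta_0$, and counters $n_1,l$ of $\Delta_1$. Let $\bar z$ list the $z_v$, $n_0$ and $n_1$. With $\bar x_i$ denoting the part of $\bar x$ in $\Delta_i$, put
\[
T\equiv\exists l\,\Bigl(\mathrm{link}(k,l)\land\bigwedge_{v\in\bar x_0}G_v(z_v,n_0,k,v)\land\bigwedge_{v\in\bar x_1}G_v(z_v,n_1,l,v)\Bigr).
\]
Give $z_v$ the code of $\sigma_1(v),\dots,\sigma_N(v)$, and give $n_0,n_1$ values that represent $N$. The claim is then (A4) for each $v$, because $\mathrm{link}(k,l)$ holds exactly for the values of $l$ that represent $j$, and there is such a value.
\end{proof}

\begin{lemma}[Reduction of Loops]\label{lem:loop}
If $\alpha$ is reducible, then so is $\alpha^*$.
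\end{lemma}
\begin{proof}
Let $F$ be first-order, and let $\bar x$ list $\var(\alpha)$. Take $k$, $\bar z$ and $T$ as in Lemma~\ref{lem:table}, with $k$ and $\bar z$ fresh for $\alpha$ and $F$. Using one more fresh counter $m$ in $\Step(\phi)$, define
\[
\phi\equiv(\pos(k)\land T)\lor(\neg\pos(k)\land F),
\qquad
W\equiv\exists\bar z\,\exists k\,\bigl(\phi\land\forall\bar x\,\Step(\phi)\bigr).
\]
The only modality in $W$ is $\dia{\alpha}$, so $W$ is reducible by Lemma~\ref{lem:red}. We show $\vdash\dia{\alpha^*}F\leftrightarrow W$.

\medskip\noindent
\emph{Step 1: $\vdash W\to\dia{\alpha^*}F$.}
By (V) and monotonicity, $\vdash\forall\bar x\,\Step(\phi)\to[\alpha^*]\Step(\phi)$. As $k$ is fresh for $F$, the implication $\exists k\,(\neg\pos(k)\land\phi)\to F$ is an oracle formula. So (C) and monotonicity give
\[
\vdash\ \phi\land\forall\bar x\,\Step(\phi)\to\dia{\alpha^*}F.
\]
Since $\bar z$ and $k$ are fresh for the right side, we may quantify them existentially on the left.

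\medskip\noindent
\emph{Step 2: $\models\dia{\alpha^*}F\to W$.}
Let $\sigma_N\xrightarrow{\alpha}\cdots\xrightarrow{\alpha}\sigma_0$ be a run with $\sigma_0\models F$. Take $\bar c$ from Lemma~\ref{lem:table} for $\sigma_1,\dots,\sigma_N$, and write $\sigma_j^d=\sigma_j[\bar z\mapsto\bar c][k\mapsto d]$. By Lemma~\ref{lem:fresh}, the $\sigma_j$ agree outside $\bar x$, and for each $d$ the states $\sigma_N^d,\dots,\sigma_0^d$ again form a run that ends in $F$. The definition of $\phi$ gives
\begin{equation}\label{eq:rows}
\sigma_j^d\models\phi\qquad\text{whenever }|d|=j\le N.
\end{equation}
Fix $d$ with $|d|=N$. To obtain $\sigma_N\models W$, it remains to check that $\sigma_N^d\models\forall\bar x\,\Step(\phi)$. So let $\tau$ agree with $\sigma_N^d$ outside $\bar x,k$ and satisfy $\pos(k)\land\phi$. Put $e=\tau(k)$ and $j=|e|$. Then $\tau\models T$, so $1\le j\le N$ and $\tau=\sigma_j^e$. Its successor $\sigma_{j-1}^e$ satisfies $\phi^-$ by \eqref{eq:minus} and \eqref{eq:rows}, as required.

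\medskip\noindent
\emph{Step 3: $\vdash\dia{\alpha^*}F\to W$.}
By Steps 1 and 2 and soundness, $\neg W$ holds exactly in the states from which $\alpha^*$ cannot reach $F$. Hence
\[
\neg W\to[\alpha]\neg W\qquad\text{and}\qquad\neg W\to\neg F
\]
are valid. Both formulas are reducible, so both are provable by Lemma~\ref{lem:red}. From the first, (G) and (I) give $\vdash\neg W\to[\alpha^*]\neg W$. With the second, monotonicity gives $\vdash\neg W\to[\alpha^*]\neg F$, the contrapositive of the claim.
\end{proof}

Step 1 uses nothing about the meaning of $T$. This is why no run is ever reconstructed from a code, and why it does not matter how $G_v$ behaves on values that are not codes.

\subsection{Relative Completeness under Combination}

\begin{theorem}[Relative Completeness of HDL~\cite{HDL}]\label{thm:main}
Suppose the dynamic theories $\Delta_0,\Delta_1$ satisfy \textup{(A1)--(A5)}. Then the HDL calculus derives every valid formula of the fully heterogeneous theory $\Delta$ from the valid first-order formulas of $\Delta$.
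\end{theorem}
\begin{proof}
Every program is reducible, by structural induction. Homogeneous programs are covered by Lemma~\ref{lem:hom} and loops by Lemma~\ref{lem:loop}. If $\gamma$ is a havoc, test, choice or composition, then its axiom makes $[\gamma]\neg F$ provably equivalent to a formula whose modalities carry only proper subprograms of $\gamma$. That formula is reducible by the induction hypothesis and Lemma~\ref{lem:red}, and hence so is $\dia{\gamma}F$. By Lemma~\ref{lem:red}, all formulas are therefore reducible, and the valid ones are provable.
\end{proof}

\paragraph{Lifted Theories.}
The same proof gives the completeness results of~\cite{HDL} for lifting a single theory. For the regular closure, drop havoc and everything that refers to $\Delta_1$, including $l$ and $\mathrm{link}$ in $T$. For the havoc lift, only Lemma~\ref{lem:hom} and the havoc axiom are needed, so (A4) is not used. The corresponding reduction rule, (RR) or (HR), imports (R).

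\section{Conclusion}

Relative completeness of HDL follows from two provable equivalences. One separates a homogeneous program from its postcondition, and the other replaces a loop by the statement that some table is a variant for its body. The proof also shows how little the combination asks of its components. Their calculi are consulted only for the instances of (R), and the two theories need to share only the row index of a table.

\appendix

\section{Proofs of the Elementary Results}\label{app}

The facts of Section~\ref{sec:elementary} are standard, and soundness is verified in Isabelle in~\cite{HDL}. We include proofs to keep the paper self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:fresh}]
We use simultaneous induction on formulas and programs.

A homogeneous program $p$ neither reads nor changes variables of the other theory. If $v$ belongs to the theory of $p$, then $p$ does not change $v$, by (A2). Program coverage, for the set of all variables except $v$, gives a successor of $\sigma[v\mapsto d]$ that agrees with $\tau$ outside $v$. Its value at $v$ is still $d$, so it is $\tau[v\mapsto d]$. For havoc, updates of different variables commute. For tests, use the claim for formulas. For choice, composition and iteration, update every state along the run.

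For atoms the claim follows from atom coverage, and the cases $\neg$, $\land$ and $\forall u$ with $u\ne v$ are immediate. For $[\alpha]\phi$, apply the claim for $\alpha$ to the update and to the update that undoes it. This shows that
\begin{equation}\label{eq:succ}
\text{the $\alpha$-successors of $\sigma[v\mapsto d]$ are exactly the states $\tau[v\mapsto d]$ with $\sigma\xrightarrow{\alpha}\tau$,}
\end{equation}
and the claim for $\phi$ finishes the case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Oracle formulas are valid by definition, and (R) is valid by (A3). The axiom $\phi\to\forall v\,\phi$ follows from Lemma~\ref{lem:fresh}, and (B) follows from \eqref{eq:succ}. Axiom (V) holds because $\alpha$ changes only variables in $\bar x$, which are quantified in $\phi$. Axiom (I) follows by induction on the length of a run. Apart from (C), the remaining rules are immediate from the semantics.

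For (C), put $S\equiv[\alpha^*]\Step(\phi)$ and $\psi\equiv\dia{\alpha^*}\exists k\,(\neg\pos(k)\land\phi)$. By \eqref{eq:succ}, updating $k$ affects neither formula. So it suffices to show that $\sigma\models S\land\phi$ implies $\sigma\models\psi$, which we do by induction on $j=|\sigma(k)|$. If $j=0$, take the empty run. If $j>0$, then $\Step(\phi)$ yields $\sigma\xrightarrow{\alpha}\tau$ with $\tau\models S\land\phi^-$ and $\tau(k)=\sigma(k)$. Choose $d$ with $|d|=j-1$. By \eqref{eq:minus}, $\tau[k\mapsto d]$ satisfies $S\land\phi$, and hence $\psi$. So $\tau\models\psi$, and therefore $\sigma\models\psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derived}]
Monotonicity for boxes is (G) followed by (K), and for diamonds it follows by contraposition.

For framing, monotonicity shows that $\dia{\alpha}(\phi\land H)$ implies both $\dia{\alpha}\phi$ and $\dia{\alpha}H$. The latter implies $H$ by the contrapositive of (V) for $\neg H$. Conversely, (G) and (K), applied to the tautology $H\to(\neg(\phi\land H)\to\neg\phi)$, give $\vdash[\alpha]H\land\dia{\alpha}\phi\to\dia{\alpha}(\phi\land H)$, and (V) gives $\vdash H\to[\alpha]H$.
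\end{proof}

\end{document}
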